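\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Pp}{\mathcal{P}_+}
\newcommand{\law}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Stochastic integrals without representability]{Stochastic integrals for weak generalized convolutions without representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borowiecka-Olszewska, Jasiulis-Go{\l}dyn, Misiewicz and Rosi\'nski constructed random measures and stochastic integrals for representable weak generalized convolutions. We construct them for every nontrivial symmetric weakly stable law on the line, and show that the integrable functions form exactly an Orlicz space. We then ask whether the random measure can also obey the convolution rule on all disjoint unions. For the Kingman convolution of dimension $d$ this is possible if and only if $d$ is an integer, so representability fails in every other dimension. For the Kendall convolution it is possible, although that convolution is not representable either.
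\end{abstract}

\keywords{Kendall convolution, Kingman convolution, random measure, stochastic integral, weakly stable distribution}

\maketitle

\section{Introduction}

Generalized convolutions originate in the work of Kingman \cite{King} and Urbanik \cite{Urb}. The weak ones are generated by weakly stable distributions, whose basic theory is given in \cite{MOU}. L\'evy processes for these operations exist as Markov processes. Random measures are more delicate, since they call for an addition of random variables rather than of distributions. Borowiecka-Olszewska, Jasiulis-Go{\l}dyn, Misiewicz and Rosi\'nski \cite{BJMR} called a weak generalized convolution \emph{representable} if it comes from such an addition that is commutative and associative. Under this assumption they constructed random measures and, for symmetric weakly stable laws on the line, stochastic integrals \cite[Section 7 and Proposition 9.3]{BJMR}. They verified the assumption for two-point laws, symmetric stable laws and uniform distributions on spheres. Later work on the Kendall convolution \cite{JG,JMOW} uses sums involving auxiliary random variables, as does the theory of random walks on hypergroups \cite[Section 7.1]{BH}; no associativity is required there. As far as we know, the integral has not been constructed without representability, and no weak generalized convolution has been shown to lack this property.

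We first remove the assumption. Theorem \ref{main} gives a random measure in the sense of \cite{BJMR}, and the integral of their Proposition 9.3, for every nontrivial symmetric weakly stable law on the line. It also shows that their sufficient condition for integrability is necessary. The corresponding classical results are in \cite{UW,RR}.

Representability has one further consequence: given the values of the random measure on disjoint sets, its value on their union is distributed as the generalized convolution of these values. We call this property \emph{additivity}. One would like to have it for every convolution, but this is impossible. By Theorem \ref{kingman}, the Kingman convolution admits an additive random measure if and only if its dimension is an integer. It is commonly remarked that fractional dimensions have no group interpretation (see, e.g., \cite{Voit}). In our setting no group and no regularity are given, and the main step is to build a locally compact group out of the random measure. Finally, Theorems \ref{kendall} and \ref{nonrep} show that the Kendall convolution has an additive integral but is not representable. Thus representability is strictly stronger than additivity, and additivity is not automatic.

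Section \ref{s2} collects definitions and examples. Section \ref{s3} introduces a randomized summation, from which the integral is built in Section \ref{s4}. Additive random measures and the Kingman convolution are the subject of Section \ref{s5}, and Section \ref{s6} treats the Kendall convolution.

We write $\law(X)$ for the law of $X$ and $\Pp$ for the probability measures on $\R_+=[0,\infty)$. If $X$ and $\theta$ are independent with laws $\mu$ and $\kappa$, then $\mu\circ\kappa=\law(\theta X)$ and $T_c\kappa=\law(c\theta)$. We put $[n]=\{1,\dots,n\}$. We fix a nonzero $\sigma$-finite measure space $(\mathbb S,\mathcal E,\varrho)$ and let $\mathcal E_0$ be the class of sets of finite measure. A simple function is a linear combination of indicators of such sets.

\section{Weak generalized convolutions}\label{s2}

\subsection{Definitions}
A symmetric law $\mu$ on $\R$ is \emph{weakly stable} if for all $\kappa,\kappa'\in\Pp$ there is $\kappa\diamond\kappa'\in\Pp$ with
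\[
(\mu\circ\kappa)*(\mu\circ\kappa')=\mu\circ(\kappa\diamond\kappa').
\]
We always assume that $\mu$ is nontrivial, that is, not of the form $\frac12(\delta_b+\delta_{-b})$. Then $\mu$ has no atoms and $\mu\circ\kappa$ determines $\kappa$ \cite{MOU}. The \emph{weak generalized convolution} $\diamond$ is commutative, associative and jointly weakly continuous. It commutes with dilations, has unit $\delta_0$, and satisfies $\kappa\diamond\kappa'=\iint\delta_s\diamond\delta_t\,\kappa(\dd s)\kappa'(\dd t)$ \cite[Lemmas 2.6 and 2.7]{BJMR}.

Let $X$ have law $\mu$ and characteristic function $\varphi$. The characteristic function of $\mu\circ\kappa$ is $\Phi_\kappa(t)=\int\varphi(tr)\kappa(\dd r)$. Since $\mu(\{0\})=0$, a family in $\Pp$ is tight if and only if the family of its mixtures is tight. Hence $\kappa_n$ converges weakly if and only if $\mu\circ\kappa_n$ does.

\subsection*{Examples}
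\begin{example}\label{exKing}
For real $d>1$, the law with density proportional to $(1-x^2)_+^{(d-3)/2}$ generates the Kingman convolution of dimension $d$:
\[
\delta_s\diamond_d\delta_t=\law\bigl(\sqrt{s^2+t^2+2stX}\bigr).
\]
This measure is carried by $[|s-t|,s+t]$.
\end{example}

\begin{example}\label{exKen}
For $0<\alpha\le1$, the law $\mu_\alpha$ with $\varphi(t)=(1-|t|^\alpha)_+$ generates the Kendall convolution
\[
\delta_1\vartriangle_\alpha\delta_s=(1-s^\alpha)\delta_1+s^\alpha\pi_{2\alpha},\qquad 0\le s\le1,
\]
where $\pi_{2\alpha}$ has density $2\alpha x^{-2\alpha-1}$ on $(1,\infty)$.
\end{example}

\subsection{Infinite divisibility}
Let $\varkappa$ be the supremum of those $p\in(0,2]$ for which $e^{-|t|^p}$ is of the form $\Phi_\kappa(t)$, with $\sup\emptyset=0$. If $\varkappa>0$, passing to the limit gives $\sigma\in\Pp$ with $\Phi_\sigma(t)=e^{-|t|^\varkappa}$. As in \cite[Proposition 9.3]{BJMR}, we consider a $\diamond$-infinitely divisible $\lambda\in\Pp$ with $\Phi_\lambda=e^{-\Psi}$, where
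\begin{equation}\label{LK}
\Psi(t)=a|t|^\varkappa+\int_{(0,\infty)}(1-\varphi(tr))\,\nu(\dd r).
\end{equation}
Here $a\ge0$, with $a=0$ if $\varkappa=0$, and $\nu((\varepsilon,\infty))<\infty$ for $\varepsilon>0$. If $\varkappa>0$, every $\diamond$-infinitely divisible law has this form (\cite{JM}; see \cite[Theorem 3.10]{BJMR}). The power $\lambda^s$ is the law with exponent $s\Psi$. Put
\[
w(u)=au^\varkappa+\int\E\bigl(1\wedge(urX)^2\bigr)\nu(\dd r),\qquad u\ge0.
\]
The inequalities $1-\cos y\le2(1\wedge y^2)$ and $1-y^{-1}\sin y\ge(1\wedge y^2)/7$ give
\begin{equation}\label{compare}
\Psi(tu)\le2(1\vee t^2)\,w(|u|),\qquad w(|u|)\le7\int_0^1\Psi(tu)\,\dd t .
\end{equation}
The function $w$ is finite, continuous and nondecreasing, with $w(0)=0$ and $w(2u)\le4w(u)$. Our integrands form the Orlicz space
\[
L_w=\Bigl\{f:\mathbb S\to\R\text{ measurable}:\ \int w(|f|)\,\dd\varrho<\infty\Bigr\}.
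\]

\subsection{Representability}
Let $X_1,X_2,X_3$ be independent with law $\mu$. Representability on $\Pp$ \cite[Definition 6.2]{BJMR} provides a measurable operation
\[
(s,x)\oplus(t,y)=\bigl(\Theta(s,x;t,y),\mathcal X(s,x;t,y)\bigr)
\]
with the following properties, for all fixed $s,t,u\ge0$. It is a.s.\ commutative and associative on $(s,X_1),(t,X_2),(u,X_3)$. The pair $(\Theta,\mathcal X)=(s,X_1)\oplus(t,X_2)$ has the product law $(\delta_s\diamond\delta_t)\otimes\mu$, and $\Theta\mathcal X=sX_1+tX_2$ a.s. The definition applies equally to weakly stable laws on a Banach space. It also contains a condition on infinite sums, which we shall not use.

By Fubini's theorem and induction, the $\oplus$-sum of finitely many independent pairs with laws $\kappa_i\otimes\mu$ has law $(\kappa_1\diamond\dots\diamond\kappa_n)\otimes\mu$, and a.s.\ does not depend on the order or the brackets.

\section{Randomized weak summation}\label{s3}

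For $\kappa\in\Pp$, let $\Pi(\kappa)=\law(\theta,\theta X)$, where $\theta$ has law $\kappa$ and is independent of $X$. For $\beta\in[0,1]$ put $\kappa_\beta=\delta_{1-\beta}\diamond\delta_\beta$. Let $q(\beta,z,\cdot)$ be the conditional quantile function of $\theta$ given $|\theta X|=z$, for $\kappa=\kappa_\beta$. Since $\beta\mapsto\Pi(\kappa_\beta)$ is a kernel between Borel spaces, we may take $q$ jointly Borel, and we take $q=1$ for $\beta\in\{0,1\}$. For $u\in(0,1)$ define
\[
(s,z)\oplus_u(t,z')=\Bigl((s+t)\,q\Bigl(\frac{t}{s+t},\frac{|z+z'|}{s+t},u\Bigr),\ z+z'\Bigr),
\]
the first coordinate being $0$ if $s=t=0$. This operation has $(0,0)$ as a neutral element and commutes with the maps $(s,z)\mapsto(|c|s,cz)$. It need not be associative.

\begin{lemma}\label{sum}
Let $\xi=(s,z)$, $\xi'=(t,z')$ and $U$ be independent, with laws $\Pi(\kappa)$, $\Pi(\kappa')$ and the uniform law on $(0,1)$. Given $(s,t)$, the pair $\xi\oplus_U\xi'$ has law $\Pi(\delta_s\diamond\delta_t)$. Its unconditional law is $\Pi(\kappa\diamond\kappa')$.
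\end{lemma}

\begin{proof}
Given $(s,t)\ne(0,0)$, the variable $(z+z')/(s+t)$ has law $\mu\circ\kappa_\beta$ with $\beta=t/(s+t)$. By symmetry of $\mu$, conditioning $\theta$ on $\theta X$ is the same as conditioning it on $|\theta X|$. The first claim now follows from the definition of $q$, and the second by integration.
\end{proof}

\begin{lemma}\label{lusin}
Let $\zeta_n\to\zeta$ in probability in $\R^j$. Suppose that the laws of the $\zeta_n$, restricted to events of probability tending to one, are dominated by one finite measure, which also dominates $\law(\zeta)$. Then $H(\zeta_n)\to H(\zeta)$ in probability for every Borel function $H$.
\end{lemma}

\begin{proof}
By Lusin's theorem, $H$ agrees with a continuous function outside a set of arbitrarily small dominating measure.
\end{proof}

\begin{lemma}\label{cont}
Assume that $\mu$ is absolutely continuous. Suppose that $(\xi_n,\xi_n',U)$ and $(\xi,\xi',U)$ are triples as in Lemma \ref{sum}, and that $\xi_n\to\xi$ and $\xi_n'\to\xi'$ in probability. Then $\xi_n\oplus_U\xi_n'\to\xi\oplus_U\xi'$ in probability.
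\end{lemma}

\begin{proof}
Let $P_\beta$ be the product of $\law(|(1-\beta)X_1+\beta X_2|)$ and the uniform law. The density $h_r$ of $r|X|$ depends continuously on $r>0$ in $L^1$, and $\kappa_\beta(\{0\})=0$. So if $\beta_n\to\beta$ and $y\in(0,\infty]$ is not an atom of $\kappa_\beta$, then
\[
\int_{(0,y]}h_r\,\kappa_{\beta_n}(\dd r)\longrightarrow\int_{(0,y]}h_r\,\kappa_\beta(\dd r)\quad\text{in }L^1.
\]
Taking $y=\infty$ gives $P_{\beta_n}\to P_\beta$ in total variation. The conditional distribution function of $\theta$ at $y$ is the ratio of the integral for $y$ to that for $\infty$. Every subsequence therefore has a further subsequence along which almost all conditional laws converge weakly. Hence $q(\beta_n,\cdot)\to q(\beta,\cdot)$ in $P_\beta$-probability.

Fix $\varepsilon>0$. A bounded continuous function within $\varepsilon$ of $\arctan q(\beta,\cdot)$ in $L^1(P_\beta)$ is thus within $2\varepsilon$ of $\arctan q(\beta',\cdot)$ in $L^1(P_{\beta'})$ for $\beta'$ near $\beta$. A partition of unity on $[0,1]$ gives a jointly continuous $Q$ with
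\[
\sup_\beta\int|\arctan q(\beta,\cdot)-Q(\beta,\cdot)|\,\dd P_\beta\le2\varepsilon .
\]
Given the first coordinates of the summands, the last two arguments of $q$ in the definition of $\oplus_U$ have law $P_\beta$, where $\beta$ is its first argument. Replacing $\arctan q$ by $Q$ proves convergence on $\{s+t>0\}$. On $\{s+t=0\}$ it follows from the tightness of $\{\kappa_\beta\}$.
\end{proof}

\section{Weak stochastic integrals}\label{s4}

In the next theorem $I(f)$ is the weak stochastic integral of $f$, and $Y(f)$ is the associated classical integral.

\begin{theorem}\label{main}
Let $\mu$ be any nontrivial symmetric weakly stable law on $\R$, and let $\lambda$ have exponent \eqref{LK}. On one probability space there are random vectors $J(f)=(I(f),Y(f))\in\R_+\times\R$, $f\in L_w$, with the following properties.
\begin{enumerate}
\item $Y(f)=I(f)\mathcal X(f)$, where $\mathcal X(f)$ has law $\mu$ and is independent of $I(f)$. The law $\lambda_f$ of $I(f)$ is given by
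\[
\Phi_{\lambda_f}(t)=\E e^{itY(f)}=\exp\Bigl\{-\int\Psi(tf)\,\dd\varrho\Bigr\}.
\]
\item $Y$ is linear and $I(cf)=|c|I(f)$, almost surely.
\item For disjoint sets $A_i\in\mathcal E$, the families $\{J(f):f=0\text{ off }A_i\}$ are independent.
\item For each $f\in L_w$ there are simple functions $f_n\to f$ a.e., bounded by a constant multiple of $|f|$, with $J(f_n)\to J(f)$ in probability.
\item If $\mu$ is absolutely continuous, then $J(f_n)\to J(f)$ in probability whenever $f_n\to f$ a.e.\ and $|f_n|\le g\in L_w$.
\item If $f$ is an a.e.\ limit of simple functions $f_n$ and the sequence $I(f_n)$ is tight, then $f\in L_w$.
\end{enumerate}
In particular, a measurable $f$ is an a.e.\ limit of simple functions whose integrals converge in probability if and only if $f\in L_w$.
\end{theorem}

\begin{proof}
\emph{Construction.} Put $\|f\|=(a\int|f|^\varkappa\dd\varrho)^{1/\varkappa}$, or $\|f\|=0$ if $a=0$. Let $\Gamma,\Gamma'$ be independent classical symmetric stable random measures, whose integrals have characteristic function $\exp(-\|tf\|^\varkappa)$; they vanish if $a=0$. For $a>0$, let $q_\sigma$ be the conditional quantile function of $\theta$ given $|\theta X|$ when $\law(\theta)=\sigma$, and let $F$ be the continuous distribution function of $|\theta X|$. Define
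\[
J_0(f)=\Bigl(\|f\|\,q_\sigma\Bigl(\frac{|\Gamma(f)|}{\|f\|},F\Bigl(\frac{|\Gamma'(f)|}{\|f\|}\Bigr)\Bigr),\ \Gamma(f)\Bigr),
\]
with $J_0(f)=(0,0)$ if $\|f\|=0$. The law of $J_0(f)$ is $\Pi(T_{\|f\|}\sigma)$, read as $\Pi(\delta_0)$ in the latter case.

Choose a probability measure $\varrho_0$ equivalent to $\varrho$, and put
\[
D_m=\{\dd\varrho/\dd\varrho_0\le m\}\times(1/m,\infty),\qquad m\ge1 .
\]
Independently of $\Gamma,\Gamma'$, take a Poisson process with intensity $\varrho\otimes\nu$ and give its points independent uniform labels. List the points $(x_k,r_k)$ as follows: first those in $D_1$, then those in $D_2\setminus D_1$, and so on, each layer in the order of its labels. Let $N_m<\infty$ be the number of points in $D_m$. Give the points further independent marks $X_k$ with law $\mu$ and $U_k$ with the uniform law. Put $\xi_k(f)=(|f(x_k)|r_k,\,f(x_k)r_kX_k)$ and, summing from left to right,
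\[
J_m(f)=(I_m(f),Y_m(f))=J_0(f)\oplus_{U_1}\xi_1(f)\oplus_{U_2}\dots\oplus_{U_{N_m}}\xi_{N_m}(f).
\]

Condition on the list of points and apply Lemma \ref{sum} inductively. Given also the first coordinates of the partial sums so far, the current partial sum has law $\Pi(\delta_r)$, where $r$ is its first coordinate. These coordinates therefore form a Markov chain with steps $r\mapsto\delta_r\diamond\delta_{|f(x_k)|r_k}$. Averaging over the points, we find that $J_m(f)$ has a law $\Pi(\kappa)$ with
\[
-\log\Phi_\kappa(t)=a\int|tf|^\varkappa\dd\varrho+\int_{D_m}(1-\varphi(tf(x)r))\,\varrho(\dd x)\nu(\dd r).
\]
Moreover, for $l>m$, the conditional law of $I_l(f)$ given $I_m(f)$ is $\delta_{I_m(f)}\diamond\eta$, and $Y_l(f)-Y_m(f)$ has law $\mu\circ\eta$. Here $-\log\Phi_\eta$ is the last integral taken over $D_l\setminus D_m$.

Suppose that $|f|\le g\in L_w$. The exponent of $\kappa$ is at most $2\int w(|t|g)\dd\varrho$, which tends to $0$ with $t$. So the variables $I_m(f)$ are tight, uniformly in $m$ and $f$. The exponent of $\eta$ is at most
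\[
2(1\vee t^2)\int_{D_m^c}\E\bigl(1\wedge(g(x)rX)^2\bigr)\varrho(\dd x)\nu(\dd r),
\]
so $\eta\to\delta_0$ as $m\to\infty$, uniformly in $l$ and $f$. By joint continuity of $\diamond$, we have $\delta_r\diamond\eta\to\delta_r$ uniformly for bounded $r$. Consequently
\begin{equation}\label{uniform}
\lim_{m\to\infty}\ \sup_{|f|\le g}\ \sup_{l>m}\ \E\bigl(1\wedge|J_l(f)-J_m(f)|\bigr)=0 .
\end{equation}
We define $J(f)$ as the limit of $J_m(f)$ in probability.

\emph{Properties (1)--(3).} The limit has law $\Pi(\lambda_f)$. Let $\mathcal X(f)=Y(f)/I(f)$ on $\{I(f)>0\}$, and let it equal a spare independent copy of $X$ elsewhere. This gives (1). Property (2) holds for each $J_m$. Points with $f(x_k)=0$ contribute the neutral element, and the relative order of the other points does not depend on them. Thus $J(f)$ depends only on the noise over $\{f\ne0\}$, which gives (3).

\emph{Property (5).} We have $\|f_n-f\|\to0$. Hence $J_0(f_n)\to J_0(f)$ in probability, by Lemma \ref{lusin} if $\|f\|>0$, and by the form of its law otherwise. Condition on the points and apply Lemma \ref{cont} $N_m$ times to get $J_m(f_n)\to J_m(f)$. Now use \eqref{uniform}.

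\emph{Property (4).} Here $q$ is only known to be Borel, so we choose the values of $f_n$ at random. Assume that $f$ is not a.e.\ simple. Then $\{f\ne0\}$ contains infinitely many disjoint sets of positive measure. So there are sets $B_n$ and numbers $b_n>0$ with
\[
0<\varrho(B_n)<\infty,\qquad\varrho_0(B_n)\le2^{-n},\qquad b_n\le|f|\le2b_n\ \text{ on }B_n .
\]
Choose $C_n\subset\{f\ne0\}\setminus B_n$ of finite measure, on which $|f|$ is bounded away from $0$ and $\infty$, with $\varrho_0(\{f\ne0\}\setminus C_n)\le2^{1-n}$. Choose $\varepsilon_n\in(0,1/n)$. If $a>0$, take $C_n$ so large and $\varepsilon_n$ so small that every $h$ with $|h-f|\le\varepsilon_n|f|$ on $C_n$ satisfies
\begin{equation}\label{norm}
\Bigl|\int_{C_n}|h|^\varkappa\dd\varrho-\int_{B_n^c}|f|^\varkappa\dd\varrho\Bigr|\le b_n^\varkappa\varrho(B_n).
\end{equation}

Let $\tau$ be the law of $f$ under $\varrho_0$. Partition a compact subset of $\R\setminus\{0\}$ containing $f(C_n)$ into finitely many Borel cells, with two requirements. Any two points $y,y'$ of a cell satisfy $|y-y'|\le\varepsilon_n|y|$, and each cell is a singleton or has $\tau$-measure at most $1/n$. In each cell pick a point according to the normalized restriction of $\tau$ (arbitrarily if the cell is null), independently of everything else.

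For $x\in C_n$, let $f_n(x)$ be the point picked in the cell of $f(x)$. On $B_n$, let $f_n$ be the constant $c_n\ge0$ for which $\|f_n\|=\|f\|$, with $c_n=0$ if $a=0$. Elsewhere put $f_n=0$. When $a>0$, \eqref{norm} shows that $c_n$ exists and $c_n^\varkappa\le(2^\varkappa+1)b_n^\varkappa$. Whatever points are picked, $|f_n|\le C|f|$ for a fixed $C$, and $f_n\to f$ a.e.

Fix $m$ and $k$, and work on $\{N_m=k\}$. For functions $h$ with $\|h\|=\|f\|$, the vector $J_m(h)$ is one fixed Borel function of
\[
\zeta(h)=\bigl(\Gamma(h),\Gamma'(h),(h(x_i),r_i,X_i,U_i)_{i\le k}\bigr),
\]
and $\zeta(f_n)\to\zeta(f)$ in probability. The law of $(x_i,r_i)_{i\le k}$ on this event is dominated by $(m\varrho_0\otimes\nu_m)^{\otimes k}$, where $\nu_m$ is the restriction of $\nu$ to $(1/m,\infty)$. Hence, outside an event of probability tending to zero, every $x_i$ lies in $C_n\cup\{f=0\}$, and no two of the values $f(x_i)$ lie in the same nonsingleton cell. Points picked in distinct cells are independent. So, off that event, the law of $\zeta(f_n)$ is dominated by the finite measure
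\[
\law(\Gamma(f))^{\otimes2}\otimes\bigl(m\tau\otimes\nu_m\otimes\mu\otimes\law(U_1)\bigr)^{\otimes k},
\]
which also dominates the law of $\zeta(f)$. Lemma \ref{lusin} now gives
\[
e_n:=\sum_m2^{-m}\,\E\bigl(1\wedge|J_m(f_n)-J_m(f)|\bigr)\longrightarrow0 .
\]
For each $n$, fix a choice of the picked points for which the conditional value of this sum is at most $e_n$. The resulting deterministic $f_n$ satisfy (4), by \eqref{uniform}.

\emph{Property (6).} By (1), the sequence $Y(f_n)$ is tight. So there is $\delta>0$ with $\int\Psi(tf_n)\dd\varrho\le1$ for all $n$ and $|t|\le\delta$. By \eqref{compare} and Fatou's lemma, $\int w(\delta|f|)\dd\varrho\le7$. Since $w(2u)\le4w(u)$, we get $f\in L_w$.
\end{proof}

\begin{remark}
The set function $A\mapsto J(\one_A)$ is a $\mu$-weak generalized random measure in the sense of \cite[Definition 7.1]{BJMR}. Indeed, $I(\one_A)$ has law $\lambda^{\varrho(A)}$. By (1) and (2), the second coordinate is $\sigma$-additive in probability, and hence a.s.\ by (3). For $f=\sum a_i\one_{A_i}$ we have the identity on which weak summation is based,
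\[
I(f)\mathcal X(f)=\sum a_iI(\one_{A_i})\mathcal X(\one_{A_i})\quad\text{a.s.}
\]
The hypothesis of \cite[Proposition 9.3]{BJMR} says that $\int\Psi(tf)\dd\varrho$ is finite for all $t$. The square root of this function of $t$ is measurable and subadditive, hence locally bounded when it is finite. By \eqref{compare}, that hypothesis is equivalent to $f\in L_w$.
\end{remark}

\section{Additive random measures and the Kingman convolution}\label{s5}

\begin{definition}\label{additive}
Nonnegative random variables $M(A)$, $A\in\mathcal E_0$, with laws $\lambda^{\varrho(A)}$ form an \emph{additive random measure} if, for all disjoint $A_1,\dots,A_n\in\mathcal E_0$,
\begin{enumerate}
\item[(a)] the families $\{M(B):B\subset A_i\}$ are independent;
\item[(b)] given $M(A_1),\dots,M(A_n)$, the law of $M(\bigcup A_i)$ is $\delta_{M(A_1)}\diamond\dots\diamond\delta_{M(A_n)}$.
\end{enumerate}
\end{definition}

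The measures of \cite[Section 7]{BJMR} are additive, because their finite-dimensional distributions are those of $\oplus$-sums of independent pairs. The measure $I(\one_A)$ of Theorem \ref{main} satisfies (a). We now show that no construction can give (b) as well in general.

\begin{theorem}\label{kingman}
Let $d>1$, let $\lambda\ne\delta_0$ be $\diamond_d$-infinitely divisible, and let $\varrho$ be atomless. An additive random measure exists if and only if $d$ is an integer. If $d$ is not an integer, then no weakly stable law generating $\diamond_d$, on any separable Banach space, gives a representable convolution.
\end{theorem}

The proof rests on a statement that does not mention convolutions. We call an array $(R_S)$, indexed by the finite subsets of $\mathbb N$, exchangeable if its law is invariant under injections of $\mathbb N$ into itself.

\begin{prop}\label{rigid}
Let $(R_S)$ be an exchangeable array of nonnegative random variables with $R_\emptyset=0$ and $R_{\{1\}}\le1$. Assume that for disjoint $S,T$,
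\begin{equation}\label{triangle}
R_S\text{ and }R_T\text{ are independent},\qquad|R_{S\cup T}-R_S|\le R_T\quad\text{a.s.}
\end{equation}
Put $p_n(r)=\PP(R_{[n]}<r)$, and assume that for some $d>0$ and every $r>0$,
\begin{equation}\label{return}
0<c(r):=\liminf_nn^{d/2}p_n(r)\le\limsup_nn^{d/2}p_n(r)<\infty .
\end{equation}
Then $d$ is an integer.
\end{prop}

\begin{proof}
We construct an abelian metric group and a random walk on it whose distance from zero at time $n$ has the law of $R_{[n]}$. Define
\[
\Delta(S,T)=\sup_U|R_{S\cup U}-R_{T\cup U}|,\qquad\iota(S)=\inf_UR_{S\cup U},
\]
where $U$ runs over the finite sets disjoint from $S\cup T$ and from $S$, respectively. Requiring $U$ to avoid a further finite set changes each quantity monotonically and, by exchangeability, preserves its law. So a.s.\ it changes neither quantity. It follows that $\Delta$ is a pseudometric, and by \eqref{triangle}, for $V$ disjoint from $S\cup T$,
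\begin{equation}\label{Delta}
\Delta(S,\emptyset)=R_S,\qquad\Delta(S\cup V,S)\le R_V,\qquad\Delta(S\cup V,T\cup V)\le\Delta(S,T).
\end{equation}

For bounded Borel $h$, the average of $h(R_S)$ over the $n$-element subsets of $[N]$ has variance $O(1/N)$, by the independence in \eqref{triangle}. We let $N$ run through the squares. Then almost surely, for every $n$,
\begin{equation}\label{empirical}
\text{the empirical law of }\{R_S:S\subset[N],\,|S|=n\}\text{ tends to }\law(R_{[n]}),
\end{equation}
both on each interval $[0,r)$ with rational $r$ and weakly.

\emph{Step 1: approximate inverses.} Fix a rational $r>0$. By de Finetti's theorem, the indices $i$ with $\iota(\{i\})<r$ have a limiting frequency $\beta$, and $\E\beta=\PP(\iota(\{1\})<r)$. If $R_S<r$, then $\iota(\{i\})<r$ for all $i\in S$. So \eqref{empirical} gives $p_n(r)\le\beta^n$ for every $n$, and \eqref{return} forces $\beta=1$. Thus $\iota(\{i\})=0$ a.s. Choosing disjoint sets $U$ for the different $i\in S$ and using \eqref{triangle}, we obtain $\iota(S)=0$ for all $S$.

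Given $S$ and $\varepsilon>0$, choose $U$ with $R_{S\cup U}<\varepsilon$ and then $S'$ with $R_{U\cup S'}<\varepsilon$. We may take $S,U,S'$ disjoint and $S'$ disjoint from any prescribed finite set. By \eqref{Delta},
\[
\Delta(S,S')\le\Delta(S,S\cup U\cup S')+\Delta(S\cup U\cup S',S')<2\varepsilon .
\]
So every set has arbitrarily close copies avoiding any given finite set.

\emph{Step 2: the group.} Fix a typical realization, and let $G$ be the completion of the metric space associated with $\Delta$. If $S\cap T=S'\cap T'=\emptyset$, then
\[
\Delta(S\cup T,S'\cup T')\le\Delta(S,S')+\Delta(T,T').
\]
To see this, pass through $S\cup T''$ and $S'\cup T''$, where $T''$ is a close copy of $T$ disjoint from all four sets, and use \eqref{Delta}. Disjoint pairs and triples are dense in $G^2$ and $G^3$. Hence disjoint union extends to a continuous, commutative and associative addition on $G$, with zero $\emptyset$ and with $\Delta(x+z,y+z)\le\Delta(x,y)$. Write $\|x\|=\Delta(x,0)$.

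By Step 1, for each $x\in G$ there are $y_n$ with $\|x+y_n\|\to0$. Passing through $y_n+x+y_m$ gives $\Delta(y_n,y_m)\le\|x+y_n\|+\|x+y_m\|$, so $y_n$ converges to an inverse of $x$. Thus $G$ is a complete separable abelian group, and its metric is invariant. If $g_i$ is the class of $\{i\}$, then $R_S=\|\sum_{i\in S}g_i\|$.

\emph{Step 3: the random walk.} As in Vershik's treatment of random distance matrices \cite{Ver}, we recover a measure from empirical distributions. Let $G_m$ be the finite set of classes of subsets of $[m]$. The events $\{\Delta(g_i,G_m)>\varepsilon\}$, $i>m$, are exchangeable. Their common probability is
\[
\PP\Bigl(\min_{S\subset\{2,\dots,m+1\}}\Delta(\{1\},S)>\varepsilon\Bigr),
\]
which tends to zero as $m\to\infty$ by Step 1. Their limiting frequencies decrease in $m$, and so tend to zero a.s. Since $G$ is complete, the empirical measures of $g_1,\dots,g_N$ are a.s.\ tight.

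Fix such a realization and a weak limit point of these measures. Let $(W_n)$ be the random walk on $G$ with that step distribution. Sampling $n$ indices from $[N]$ with or without replacement is asymptotically the same, so \eqref{empirical} gives $\law(\|W_n\|)=\law(R_{[n]})$ for all $n$.

\emph{Step 4: local compactness.} We use a ratio limit argument in the spirit of Chung and Erd\H{o}s \cite{CE}. Let $x$ be in the support of $W_k$, and put $b=\PP(\|W_k-x\|<\varepsilon)>0$. The first $n+k$ steps contain $l=\lfloor(n+k)/k\rfloor$ disjoint blocks of length $k$. By Hoeffding's inequality, at least a fraction $b/2$ of the block sums lie within $\varepsilon$ of $x$, except with probability at most $e^{-b^2l/2}$. The blocks can be permuted without changing $W_{n+k}$. Therefore
\begin{align*}
b\,\PP(\|W_n+x\|<2\varepsilon)&\ge\PP(\|W_k-x\|<\varepsilon,\ \|W_{n+k}\|<\varepsilon)\\
&\ge\tfrac b2\bigl(p_{n+k}(\varepsilon)-e^{-b^2l/2}\bigr).
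\end{align*}
Let $H$ be the closure of the union of the supports of all $W_k$; it is a semigroup. We have shown that
\begin{equation}\label{ratio}
\liminf_nn^{d/2}\,\PP(\|W_n+x\|<3\varepsilon)\ge c(\varepsilon)/2\qquad\text{for all }x\in H,\ \varepsilon>0 .
\end{equation}
In particular $-x\in H$, so $H$ is a group. If $x_1,\dots,x_j\in H$ are $6\varepsilon$-separated and have norm at most $r$, the corresponding events in \eqref{ratio} are disjoint and contained in $\{\|W_n\|<r+3\varepsilon\}$. By \eqref{return}, $j$ is bounded in terms of $r$ and $\varepsilon$. Hence all closed balls of $H$ are compact.

\emph{Step 5: the dimension.} The closed unit ball of $H$ generates an open, hence closed, subgroup containing the support of $W_1$. So it generates $H$. A compactly generated locally compact abelian group is the product of a Euclidean space, a lattice and a compact group \cite[Theorem 9.8]{HR}. Thus there is a continuous proper homomorphism $\pi$ from $H$ to a Euclidean space. The preimage of an open Euclidean ball centred at zero lies between two balls of $H$ centred at zero. Therefore
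\begin{equation}\label{euclid}
\PP(|\pi W_n|<r)\asymp n^{-d/2}\qquad\text{for every }r>0 .
\end{equation}
The walk $\pi W_n$ has bounded steps. Their mean is zero, for otherwise \eqref{euclid} would decay exponentially. They span a space $\R^k$, with $k\ge1$ because $d>0$.

If $h$ is a Schwartz function on $\R^k$ whose Fourier transform is supported close enough to zero, Fourier inversion gives $n^{k/2}\E h(\pi W_n)\to C\int h$, with $C>0$ independent of $h$. Choose such a function $g$ with $0\le g\le1=g(0)$. Since $g\ge1/2$ on a small ball, \eqref{euclid} gives $d\ge k$. For large $r$, the function $h(x)=(1-|x|^2/r^2)g(x)$ is also admissible, has positive integral, and is at most $\one_{\{|x|<r\}}$. This gives $d\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kingman}]
If $d$ is an integer, the rotationally invariant laws on $\R^d$ with radial parts $\lambda^t$ form a convolution semigroup. Take the corresponding classical independently scattered random measure, and let $M$ be its Euclidean norm. Polar decomposition gives (b).

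Conversely, let $M$ be additive and fix $N$. Choose disjoint sets $A_1,\dots,A_N$ of equal measure $t\in(0,\infty)$, and a point $b>0$ of the support of $\lambda^t$. Condition on the event that $|M(A_i)-b|<\varepsilon$ for all $i$, and put
\[
R_S=b^{-1}M\Bigl(\bigcup_{i\in S}A_i\Bigr),\qquad S\subset[N].
\]
By (a), (b) and Example \ref{exKing}, this array satisfies \eqref{triangle}. Also $\law(R_S)$ is the $|S|$th $\diamond_d$-power of a law carried by $[1-\varepsilon/b,1+\varepsilon/b]$. Take a weak limit point as $\varepsilon\to0$, permute the indices uniformly at random, and take a weak limit point as $N\to\infty$. We obtain an exchangeable array satisfying \eqref{triangle}, in which $R_S$ has law $\delta_1^{\diamond_d|S|}$.

If the convolution is representable, such an array is obtained directly. Let $R_S$ be the first coordinate of the $\oplus$-sum of the pairs $(1,X_i)$, $i\in S$, with independent $X_i$. (In the version of \cite{BJMR} with signed first coordinates, take its absolute value.)

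It remains to check \eqref{return}. The Bessel function $\varphi$ of Example \ref{exKing} satisfies $|\varphi(t)|<1$ for $t>0$, $\varphi(t)=1-t^2/(2d)+O(t^4)$ at zero, and $\varphi(t)=O(t^{-(d-1)/2})$ at infinity. For large $n$, Hankel inversion shows that $\delta_1^{\diamond_dn}$ has density
\[
C_d\,r^{d-1}\int_0^\infty\varphi(rt)\varphi(t)^nt^{d-1}\,\dd t .
\]
By Laplace's method, $n^{d/2}$ times the integral tends to $\int_0^\infty e^{-t^2/(2d)}t^{d-1}\dd t$, uniformly for bounded $r$. So $n^{d/2}p_n(r)$ tends to a positive multiple of $r^d$, and Proposition \ref{rigid} applies.
\end{proof}

\section{The Kendall convolution}\label{s6}

In this section $\mu=\mu_\alpha$ is the law of Example \ref{exKen}. Then $\varkappa=\alpha$, so every infinitely divisible $\lambda$ has an exponent \eqref{LK}. The next construction combines the Williamson representation of $\ell_1$-norm symmetric vectors \cite{MN} with Poisson suprema, as used for extremal integrals in \cite{ST}.

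\begin{theorem}\label{kendall}
For every $\vartriangle_\alpha$-infinitely divisible $\lambda$ there are random variables $K(f)$, $f\in L_w$, with laws $\lambda_f$, such that
\begin{enumerate}
\item $K(cf)=|c|K(f)$, and the families $\{K(f):f=0\text{ off }A_i\}$ are independent for disjoint $A_i$;
\item if $f_1,\dots,f_n$ have disjoint supports, then, given all the $K(f_i)$, the law of $K(\sum f_i)$ is $\delta_{K(f_1)}\vartriangle_\alpha\dots\vartriangle_\alpha\delta_{K(f_n)}$;
\item $K(f_n)\to K(f)$ a.s.\ whenever $f_n\to f$ a.e.\ and $|f_n|\le g\in L_w$.
\end{enumerate}
In particular, $A\mapsto K(\one_A)$ is an additive random measure.
\end{theorem}

\begin{proof}
Put $N(v)=(v_1^{-\alpha}+v_2^{-\alpha})^{-1/\alpha}$ on $\R_+^2$, with the value $0$ on the axes. This function is continuous and homogeneous. Let $V=(U^{-1/\alpha},(1-U)^{-1/\alpha})$, with $U$ uniform on $(0,1)$. Then $N(V)=1$. For $\theta$ independent of $V$ with law $\kappa$, and for $v\in(0,\infty)^2$, we have
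\begin{equation}\label{will}
\PP(\theta V\le v)=\E\bigl(1-\theta^\alpha v_1^{-\alpha}-\theta^\alpha v_2^{-\alpha}\bigr)_+=\Phi_\kappa(1/N(v)).
\end{equation}
Let $\Lambda$ be the sum of $\int\law(rV)\nu(\dd r)$ and the measure $a\alpha y^{-\alpha-1}\dd y$ on each of the two axes. Then $\Lambda([0,v]^c)=\Psi(1/N(v))$. Take a Poisson process $(x_k,v^{(k)})$ with intensity $\varrho\otimes\Lambda$, and define
\[
W(f)=\sup_k|f(x_k)|v^{(k)},\qquad K(f)=N(W(f)),
\]
where the supremum is coordinatewise and the empty supremum is $0$. We have $\PP(W(f)\le v)=\Phi_{\lambda_f}(1/N(v))$. By \eqref{will}, $K(f)$ has law $\lambda_f$, and given $K(f)=r$ the vector $W(f)$ has law $\law(rV)$.

Property (1) is clear. In (2), $W(\sum f_i)$ is the maximum of the independent vectors $W(f_i)$. Given $K(f_i)=r_i$, its distribution function is $\prod_i\varphi(r_i/N(v))$, and \eqref{will} gives the claim. For (3), note that for each $\varepsilon>0$ only finitely many of the points $g(x_k)v^{(k)}$ lie outside $[0,\varepsilon]^2$. Hence $W(f_n)\to W(f)$ a.s.
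\end{proof}

\begin{theorem}\label{nonrep}
For $0<\alpha\le1$, the weak generalized convolution on $\Pp$ generated by $\mu_\alpha$ is not representable.
\end{theorem}

\begin{proof}
Suppose that it is. Fix $s\in(0,1)$ with $p:=1-s^\alpha>1/2$, and put
\[
E=\{(x,y):\Theta(1,x;s,y)=1\},\qquad A=\{y:(x,y)\in E\text{ for Lebesgue-a.e.\ }x\}.
\]
Then $(\mu\otimes\mu)(E)=p$. The measure $\mu$ has a bounded continuous density $h$ with $h(0)>0$, because $\varphi$ is nonnegative and integrable. We shall prove that $\mu(A)\ge p$.

Let $X_0,X_1,\dots$ be independent with law $\mu$. Let $R_S$ be the first coordinate of the $\oplus$-sum of $(1,X_0)$ and the pairs $(s,X_i)$, $i\in S$. By Example \ref{exKen}, $R_S$ is a.s.\ nondecreasing in $S$, and $\Omega_n=\{R_{[n]}=1\}$ has probability $p^n$. Given $\Omega_n$, the variable $Z_n=X_0+s(X_1+\dots+X_n)$ has law $\mu$. On $\Omega_n$ we have $R_S=1$ for all $S\subset[n]$. Adding the index $1$ to $S=\{k+1,\dots,n\}$, we obtain
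\begin{equation}\label{survive}
\bigl(Z_n-s(X_1+\dots+X_k),\,X_1\bigr)\in E\qquad\text{a.s.\ on }\Omega_n,\quad1\le k\le n .
\end{equation}

Choose a compact interval $B$ of positive length on which $h>0$, and let $\mu_B=\mu(\cdot\,|B)$. Let $Q_n$ be the law of $(Z_n,X_1,\dots,X_n)$ given $\Omega_n\cap\{Z_n\in B\}$. It is symmetric in the last $n$ coordinates, and its first marginal is $\mu_B$. Its density with respect to $\mu_B\otimes\mu^{\otimes n}$ is at most $Cp^{-n}$, where $C=\sup h/\min_Bh$.

Write $\mathcal H$ for relative entropy. By superadditivity of $\mathcal H$, applied conditionally on the first coordinate, the marginal of $Q_n$ on the first $k+1$ coordinates has entropy at most
\[
\bigl(\log C+n\log(1/p)\bigr)/\lfloor n/k\rfloor
\]
relative to $\mu_B\otimes\mu^{\otimes k}$. For each $k$, the densities of these marginals are therefore uniformly integrable. Along a subsequence they converge, on all Borel sets, to the marginals of a sequence $(Z,Y_1,Y_2,\dots)$. This sequence satisfies \eqref{survive} for every $k$, with $Z,Y_i$ in place of $Z_n,X_i$. The relative entropy of its first $k+1$ coordinates is at most $k\log(1/p)$.

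By de Finetti's theorem, there is a random probability measure $\zeta$ such that, given $(Z,\zeta)$, the $Y_i$ are independent with law $\zeta$. Let $\zeta_j$ be the conditional law of $Y_{j+1}$ given $Z,Y_1,\dots,Y_j$. The chain rule gives $\sum_{j<k}\E\mathcal H(\zeta_j|\mu)\le k\log(1/p)$, and martingale convergence gives $\zeta_j\to\zeta$ weakly a.s. By lower semicontinuity and Fatou's lemma,
\begin{equation}\label{entropy}
\E\mathcal H(\zeta|\mu)\le\log(1/p).
\end{equation}
In particular, $\zeta$ is a.s.\ absolutely continuous.

Suppose that $\zeta$ charges both half-lines. Then $\zeta*\zeta$ dominates a positive multiple of Lebesgue measure on some interval in each half-line. Finite sums of these two intervals cover $\R$, so Lebesgue measure is absolutely continuous with respect to $\sum_k\zeta^{*k}$. By \eqref{survive}, for $\zeta$-a.e.\ $y$, every $k$ and $\zeta^{*k}$-a.e.\ $u$, we have $(Z-sy-su,y)\in E$. Hence $\zeta(A)=1$.

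Thus $\zeta$ is a.s.\ carried either by $A$ or by a half-line. It follows that $\mathcal H(\zeta|\mu)\ge-\log\max\{\mu(A),1/2\}$. Now \eqref{entropy} and $p>1/2$ give $\mu(A)\ge p$.

Since $(\mu\otimes\mu)(E)=p$, the set $E$ equals $\R\times A$ up to a null set. Given $\Omega_1$, the variables $X_0$ and $X_1$ are therefore independent, and both $X_0$ and $X_0+sX_1$ have law $\mu$. So
\[
\varphi(t)\,\E\bigl(e^{istX_1}\mid X_1\in A\bigr)=\varphi(t).
\]
The conditional characteristic function equals $1$ for $|t|<1$, which means that $X_1=0$ a.s.\ on $\{X_1\in A\}$. This is impossible, since $\mu$ has no atoms.
\end{proof}

\begin{remark}
Two questions are not settled here. We do not know whether every nontrivial weakly stable law on $\R$ is absolutely continuous; if so, part (5) of Theorem \ref{main} always applies. Nor do we have a list of all convolutions that admit additive random measures.
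\end{remark}

\end{document}
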